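\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}
\title{Anderson transition in non-Hermitian power-law random banded matrices:\\
a proof and the critical line at strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power-law random banded matrices, with hopping $\sim|x-y|^{-\alpha}$ in $d$
dimensions, have their Anderson transition at $\alpha=d$. Resonance counting and
numerics suggest that random gain and loss of strength $W$ move it into the range
$d/2<\alpha<d$, with $\alpha_c-d/2\propto W^{-2}$ at strong disorder. In this work
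we prove that the transition exists and that it follows a different law: at large
$W$, $\alpha_c-d/2$ lies between two explicit multiples of $1/W$. For every
$\alpha>d/2$ and large enough $W$, the eigenvectors are algebraically localized.
On the other side of the transition, every bulk eigenvector of a system of $N$
sites occupies at least $N^{2-2\alpha/d-o(1)}$ sites, even where the number of
resonances per site tends to zero. A separate, non-rigorous renormalization-group
calculation predicts the coefficient of $1/W$ and the critical exponent
$\nu\simeq\sqrt2/(2\alpha-d)$.
\end{abstract}
\maketitle

\textit{Introduction}~--~Random matrices whose entries decay with distance are
among the few models in which the Anderson transition (AT)~\cite{And,EM} can be
followed analytically. The best known is the power-law random banded matrix
(PLRBM), $H_{xy}\sim|x-y|^{-\alpha}$. Resonance counting~\cite{Lev} and the sigma
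model~\cite{Mir} place its AT at $\alpha=d$, whatever the disorder. Rigorous work on
Hermitian long-range models includes strong-disorder localization for summable
hopping~\cite{AM,JS} and bounds on localization lengths~\cite{FYY}.

Non-Hermiticity changes this picture. Asymmetric hopping can destroy
localization~\cite{HN}. Random gain and loss act in the opposite direction, because
they spread the site energies over a plane and make resonances
rarer~\cite{DKRP}. De Tomasi and Khaymovich~\cite{DK} added such terms to the PLRBM
and found localized states at $\alpha<d$. They located the AT by counting ``bad''
resonances, whose levels attract each other. In $d=1$ and at large disorder $W$,
their criterion is $0.13\,\zeta(2\alpha)/W^2\simeq0.045$, with the right-hand side
fitted to numerics. It gives $2\alpha_c-1\simeq2.9/W^2$. Later simulations support
the existence of the transition~\cite{GKR}. To our knowledge, neither phase has been
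established rigorously for $d/2<\alpha<d$, and the critical line has not been
obtained without a fit.

In this work we prove that both phases exist in the model of Ref.~\cite{DK}, at
fixed parameters and in every dimension. We also determine the order of the
critical line. For large $W$,
\begin{equation}\label{main}
\frac{A_d}{5W}\;\le\;2\alpha_c(W)-d\;\le\;\frac{(2+o(1))A_d}{W},
\qquad A_d=\sqrt{\frac{\pi d\,\Omega_d}{12}},
\end{equation}
where $\Omega_d$ is the area of the unit sphere in $\mathbb R^d$ ($\Omega_1=2$).
This confirms that non-Hermiticity induces localization, and it rules out the
$W^{-2}$ law. Resonance counting misses a logarithm, produced by virtual processes
at all energy scales. A similar logarithm is familiar from the Bethe
lattice~\cite{And,AAT}, and a logarithmic critical scale has been predicted for the
mean-field non-Hermitian Rosenzweig--Porter model~\cite{Fyo}. Here the logarithm is
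of order $1/(2\alpha-d)$, so it changes the power of $W$.

\textit{Model \& Methods}~--~On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with
$N=L^d$ sites and Euclidean distance $|x-y|$, let $H=D+J$. Here
$D=\mathrm{diag}(\ep_x)$, and $J=(j_{xy})$ is Hermitian with zero diagonal. The real
and imaginary parts of the entries are independent and uniformly distributed on
\begin{equation}\label{model}
|\Re\ep_x|,\,|\Im\ep_x|\le W,\qquad
|\Re j_{xy}|^2,\,|\Im j_{xy}|^2\le\tfrac12\,(|x-y|^2+b^2)^{-\alpha},
\end{equation}
with $b\ge0$ fixed. We write $\langle r\rangle=1+|r|$ and
\begin{equation}
\delta=2\alpha-d>0,\quad \rho=\frac1{4W^2},\quad
\sigma_r^2=\E|j_{x,x+r}|^2=\frac{1}{3(|r|^2+b^2)^{\alpha}},\quad
T=\sum_{r\in\mathbb Z^d\setminus0}\sigma_r^2,\quad
g=\Big(\frac{A_d}{W\delta}\Big)^2 .
\end{equation}
For $\delta\le1$ one has $T\le C/\delta$. Throughout, $c$ and $C$ are positive
constants independent of $L$.

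The eigenvalues $Z_n$ are almost surely simple, since the discriminant is a nonzero
polynomial in the $\ep_x$. Let $\psi_n^r,\psi_n^l$ be the right and left
eigenvectors and $P_n=\psi_n^r\psi_n^{l\dagger}/(\psi_n^{l\dagger}\psi_n^r)$ the
spectral projectors. As $H^\dagger$ has the same law as $H$, statements about right
eigenvectors also hold for left ones.

We call the model \emph{localized} if for every $\theta>0$ there is a radius,
independent of $L$, such that on average all but a fraction $\theta$ of the
normalized eigenvectors have weight at least $1-\theta$ in some ball of that radius.
We define $\alpha_c(W)$ as the infimum of those $\alpha_0\ge d/2$ for which the
model is localized at all $\alpha>\alpha_0$. Equation~\eqref{main} follows from the
next two theorems.

\begin{theorem}\label{T1}
Suppose that for some $s\in(d/\alpha,2)$
\begin{equation}\label{kappa}
\kappa=C_s\sum_{r\in\mathbb Z^d\setminus0}\sigma_r^s<1,\qquad
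C_s=\frac{2(\pi\rho)^{s/2}}{2-s}.
\end{equation}
Then, for every Borel set $\mathcal D\subset\mathbb C$ of finite area $|\mathcal D|$,
\begin{equation}\label{corr}
\E\sum_{Z_n\in\mathcal D}|P_n(x,x)|^{2-s}\,|P_n(y,x)|^s
\le C|\mathcal D|\,\langle x-y\rangle^{-\alpha s}.
\end{equation}
For $0<\beta<\alpha s-d$ and $\theta>0$, on average all but a fraction $\theta$ of
the eigenvectors have a center $x_n$ with
\begin{equation}\label{center}
\sum_y\langle y-x_n\rangle^{\beta}|\psi_n(y)|^s\le C_{\beta,\theta}\,|\psi_n(x_n)|^s .
\end{equation}
In particular, the model is localized. Condition~\eqref{kappa} can be met for every
$\alpha>d/2$ by taking $W$ large. For any $\theta>0$ and $W\ge W_\theta$, it can be
met for all $\delta\ge(2+\theta)A_d/W$.
\end{theorem}

\begin{theorem}\label{T2}
Let $0<\theta<1/5$ and $Q_\theta=\{z:|\Re z|,|\Im z|\le(1-\theta)W\}$. There are $K$
and $W_\theta$, depending only on $d,b,\theta$, such that the following holds if
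\begin{equation}\label{window}
W\ge W_\theta,\qquad K/W^2\le\delta\le A_d/(5W).
\end{equation}
The mean fraction of eigenvalues in $Q_\theta$ is at least $1-5\theta$. With
probability tending to one as $L\to\infty$, every normalized eigenvector with
eigenvalue in $Q_\theta$ satisfies
\begin{equation}\label{deloc}
\sum_{x\in U}|\psi(x)|^2\le C\,L^{\delta}(\ln N)^3
\max\Big\{\frac{|U|}{N},\,N^{-1/6}\Big\}\qquad\text{for all }U\subset\Lambda .
\end{equation}
\end{theorem}

By Eq.~\eqref{deloc}, a finite fraction of the weight needs at least
$N^{1-\delta/d-o(1)}$ sites. The fractal dimensions, normalized to one for ergodic
states, therefore obey $D_1\ge1-\delta/d$, and $D_q\ge1/6-\delta/d$ for $q>1$. Near
the upper end of the window~\eqref{window}, the mean number of resonant partners of
a site is of order $\rho T\sim1/W$. The states are thus extended although
resonances are rare.

\textit{Localized phase}~--~We use the fractional-moment method of Aizenman and
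Molchanov~\cite{AM}. Two features of the model allow exponents up to $s=2$. First,
the site energies have a planar density $\rho$. Comparing the square with a disk of
equal area centered at $a$ gives
\begin{equation}\label{apriori}
\sup_{a\in\mathbb C}\E|\ep_x-a|^{-s}\le C_s,\qquad 0<s<2 .
\end{equation}
Second, the hopping amplitudes have zero mean, so they add in quadrature.

Let $\Gamma=(H-z)^{-1}$, and let a superscript $(x)$ indicate that the site $x$ is
removed. For fixed $z$ all these inverses exist almost surely. Define
\begin{equation}\label{phi}
\phi_x(x)=1,\qquad \phi_x(y)=-\sum_{u\ne x}\Gamma^{(x)}_{yu}\,j_{ux}\quad(y\ne x),
\qquad w_x=\ep_x-z+\sum_yj_{xy}\phi_x(y).
\end{equation}
The vector $\phi_x$ does not depend on $\ep_x$. It satisfies
$(H-z)\phi_x=w_xe_x$, so $\Gamma_{yx}=\phi_x(y)/w_x$.

\begin{lemma}\label{L1}
Keep only the bonds of length at most $R\le\infty$. For $0<s<2$ put
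$q(r)=C_s\sigma_r^s$ if $0<|r|\le R$, and $q(r)=0$ otherwise. Then, for every $z$,
\begin{equation}\label{walk}
\E|\phi_x(y)|^s\le\sum_{k\ge0}q^{*k}(y-x),
\end{equation}
where $q^{*k}$ is the $k$-fold convolution on $\Lambda$.
\end{lemma}

\emph{Proof.} Let $y\ne x$ and condition on $H^{(x)}$. The $j_{ux}$ are independent
and centered. Jensen's inequality and the subadditivity of $a\mapsto a^{s/2}$ give
\[
\E|\phi_x(y)|^s\le\E\Big(\sum_u\sigma_{u-x}^2|\Gamma^{(x)}_{yu}|^2\Big)^{s/2}
\le\sum_u\sigma_{u-x}^s\,\E|\Gamma^{(x)}_{yu}|^s ,
\]
with sums over the retained bonds. Write
$\Gamma^{(x)}_{yu}=\phi^{(x)}_u(y)/w^{(x)}_u$ and average over $\ep_u$ using
Eq.~\eqref{apriori}. The result is
$\E|\phi_x(y)|^s\le\sum_uq(u-x)\,\E|\phi_u^{(x)}(y)|^s$. The same inequality holds
on every subset of $\Lambda$. Each iteration removes a site, and a term stops when it
reaches $y$. This yields Eq.~\eqref{walk}. \hfill$\square$

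For $R=\infty$ the series is summable when $\kappa<1$, which requires $\alpha s>d$.
Letting $s$ approach $2$ gives the threshold $\alpha=d/2$. Near this threshold both
$C_s$ and $\sum_r\sigma_r^s$ contain a factor $1/\delta$, and the best choice of $s$
gives $\kappa\simeq4g$. Appendix~A carries this out and passes from Lemma~\ref{L1}
to the eigenvectors.

\textit{Extended phase}~--~The order parameter is the density of small singular
values $\lambda_1\le\dots\le\lambda_N$ of $H-z$. It is encoded in the Hermitized
resolvent~\cite{Gir}
\begin{equation}\label{G}
G=\begin{pmatrix}-i\omega&H-z\\(H-z)^\dagger&-i\omega\end{pmatrix}^{-1},\qquad
\bar G=\E\,G_{xx}=\begin{pmatrix}im&h\\h^*&im\end{pmatrix},\qquad
m(z,\omega)=\frac1N\,\E\sum_k\frac{\omega}{\lambda_k^2+\omega^2}.
\end{equation}
Here $\omega>0$, $G_{xy}$ denotes a $2\times2$ block, and $\bar G$ is independent of
$x$ by translation invariance.

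The mechanism is an instability. Without long bonds,
$m\gtrsim\pi\rho\,\omega\ln\omega^{-2}$. The bonds longer than $R$ have total
variance $T_R\sim R^{-\delta}/\delta$, and they broaden the levels by
$\omega\simeq T_Rm$. A nonzero $m$ therefore sustains itself if
$\pi\rho T_R\ln\omega^{-2}\gtrsim1$. The long bonds act as a mean field only while
$\ln\omega^{-1}\lesssim\ln R$. Taking $\ln R\sim1/\delta$ gives the condition
$W\delta\lesssim1$.

To turn this into a proof, set
\begin{equation}\label{R0}
R_0=e^{0.8W/A_d},\qquad m_*=R_0^{-0.16d},\qquad
T_0=\sum_{r\in\Lambda,\,|r|>R_0}\sigma_r^2 .
\end{equation}
We choose $K$ so large that Eq.~\eqref{window} implies $T\le\theta^4W^2$. In this
section and in Appendix~B, constants do not depend on $W$ or $\delta$. The symbol
$o(1)$ refers to $W\to\infty$, uniformly in the window~\eqref{window}, with $L$
large enough for the given $W$ and $\delta$. Since $\delta\ln R_0=0.8/\sqrt g$ and
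$g\ge25$, we have
\begin{equation}\label{unstable}
T_0=(1+o(1))\frac{\Omega_dR_0^{-\delta}}{3\delta},\qquad
\pi\rho\,T_0\ln m_*^{-2}=(1+o(1))\,0.256\sqrt g\,e^{-0.8/\sqrt g}\ge1.09-o(1).
\end{equation}

We need two lemmas, both proved in Appendix~B. The first provides the logarithm.

\begin{lemma}\label{L2}
Let $m_0$ be the function $m$ for the model with bonds of length at most $R_0$. For
large $W$, all $z\in Q_{\theta/2}$ and all $\omega>0$,
\[
m_0(z,\omega)\ge0.99\,\pi\rho\,\omega\ln(1+10^{-8}\omega^{-2}).
\]
\end{lemma}

The second says that switching on a shell of long bonds conserves $m$, provided $z$
and $\omega$ are moved along a characteristic. The use of characteristics goes back
to Pastur's equation~\cite{Pas}. Von Soosten and Warzel applied them scale by scale
to Hermitian ultrametric matrices~\cite{vSW}.

\begin{lemma}\label{L3}
Let $H(u)=H'+\sqrt u\,J'$ with $0\le u\le1$. Here $H'$ contains $D$ and the bonds of
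length at most $R$, where $R\ge1$. The matrix $J'$ contains the bonds with
$R<|r|\le R'$, where $R'\le\infty$, and $t=\sum_{R<|r|\le R'}\sigma_r^2$. Let $m,h$
refer to $H(u)$. Then $|h|\le\sqrt\pi/W$, and along any solution of
\begin{equation}\label{char}
\frac{d\omega}{du}=-t\,m,\qquad\frac{dz}{du}=-t\,h^*
\end{equation}
with $\omega>0$, one has
\begin{equation}\label{err}
\Big|\frac{dm}{du}\Big|\le C\big(R^{-d/2}m^{1/2}\omega^{-5/2}+R^{-d}\omega^{-5}\big).
\end{equation}
\end{lemma}

\begin{proposition}\label{P}
Under Eq.~\eqref{window} and for large $L$, the full model satisfies
$m(z,\eta)>m_*$ for all $z\in Q_\theta$ and $N^{-1/6}\le\eta\le1$.
\end{proposition}

\emph{Proof.} By Jensen's inequality,
\[
m(z,\eta)\ge\frac{\eta}{\E\|(H-z)e_x\|^2+\eta^2}\ge\frac{\eta}{10W^2}.
\]
In particular $m(z,1)>m_*$ for large $W$. If the claim fails, continuity gives an
$\eta\ge N^{-1/6}$ with $m(z,\eta)=m_*$, and then $\eta\le10W^2m_*$.

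Put $R_k=2^kR_0$, and let $\bar k$ be the largest integer with
$R_{\bar k-1}\le L/4$. For $k<\bar k$, shell $k$ consists of the bonds with
$R_{k-1}<|r|\le R_k$. Shell $\bar k$ contains all longer bonds. The shell variances
satisfy $t_k\ge cR_{k-1}^{-\delta}$ and $\sum_kt_k=T_0$.

Start at $(z,\eta)$ and remove the shells in the order $\bar k,\dots,1$, each time
solving Eq.~\eqref{char} from $u=1$ down to $u=0$. In this direction $\omega$
increases. The right-hand sides are bounded and Lipschitz in $(z,\omega)$ for
$\omega\ge\eta$, so the solution exists throughout.

As long as $|m-m_*|\le0.01m_*$, Eq.~\eqref{err} gives, within shell $k$,
\[
|dm/du|\le Cm_*(\beta_k+\beta_k^2),\qquad
\beta_k=R_{k-1}^{-d/2}\,\omega^{-5/2}\,m_*^{-1/2}.
\]
In shell $\bar k$ we have $R_{\bar k-1}>L/8$ and $\omega\ge N^{-1/6}$. Hence
$\beta_{\bar k}\le CN^{-1/12}m_*^{-1/2}$, which tends to zero as $L\to\infty$. In
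shell $k<\bar k$, the shell removed just before has produced
$\omega\ge0.99\,m_*t_{k+1}$. Therefore
\[
\sum_{k<\bar k}\sup_u\beta_k\le C\,R_0^{-d/2+5\delta/2}\,m_*^{-3}
=C\,R_0^{-0.02d+5\delta/2}=o(1).
\]
The total change of $m$ is thus $o(1)\,m_*$, and the bound $|m-m_*|\le0.01m_*$
persists to the end.

The endpoint $(z_0,\omega_0)$ satisfies $|z_0-z|\le\sqrt\pi\,T_0/W\le\theta W/2$, so
$z_0\in Q_{\theta/2}$. Moreover,
\[
0.99\,T_0m_*\le\omega_0\le\eta+1.01\,T_0m_*\le12W^2m_* .
\]
Since $\ln m_*^{-1}\propto W$, the logarithm in Lemma~\ref{L2} is at least
$(1-o(1))\ln m_*^{-2}$. With Eq.~\eqref{unstable} we obtain
\[
1.01\,m_*\ge m_0(z_0,\omega_0)\ge0.99^2\,(1.09-o(1))\,m_*>1.06\,m_* ,
\]
a contradiction. \hfill$\square$

Proposition~\ref{P} provides many directions in which $H-z$ is almost singular. A
vector concentrated on a small set would leak into these directions through the
longest bonds, so it cannot be an eigenvector. Appendix~C makes this quantitative
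and completes the proof of Theorem~\ref{T2}.

\textit{Critical point}~--~The theorems confine the critical coupling to
$1/4-o(1)\le g_c\le25$. We now estimate it by a renormalization-group (RG)
calculation at leading order in $\delta$. \emph{This section is not a proof, and
nothing else in the paper depends on it.}

Keep the bonds of length at most $R$. Define $\chi=m/\omega$ and
$\varrho=-\partial\chi/\partial\ln\omega^2$, both evaluated at $\omega^2=R^{-d}$.
The quantity $\varrho$ is the density of the $\lambda_k^2$ per site near
$\omega^2$. For isolated levels, $\varrho/\pi\rho$ is the mean Petermann factor
$\|P_n\|^2$~\cite{CM}. We make two assumptions:
\begin{enumerate}
\item[(i)] The conservation law of Lemma~\ref{L3} remains accurate down to
$\omega^2\sim R^{-d}$, where a shell contains about one resonant site.
\item[(ii)] Below this scale the levels are isolated, so $\varrho$ does not depend on
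$\omega$.
\end{enumerate}

Increasing $\ln R$ by $\Delta$ has two effects. Lowering the cutoff $\omega$ adds
$\varrho\,d\,\Delta$ to $\chi$. The new shell has variance $t=\delta T_R\Delta$, with
$T_R=\Omega_dR^{-\delta}/3\delta$. By Eq.~\eqref{char}, it rescales $\omega$ by
$1-t\chi$ at fixed $m$. The accompanying drift of $z$ is immaterial in the bulk.
Thus $\chi\to\chi(1+t\chi)$ and $\varrho\to\varrho(1+2t\chi)$, up to terms smaller by
$\varrho/\chi\sim\delta$. In the variables $X=T_R\chi$ and
$Y=(d/\delta)T_R\varrho$, with dots denoting derivatives in $\delta\ln R$, the flow is
\begin{equation}\label{RG}
\dot X=X^2-X+Y,\qquad\dot Y=(2X-1)Y,\qquad(X,Y)\big|_{R\sim1}=(0,g).
\end{equation}
It conserves $X(1-X)/Y+\ln Y$, so the trajectory is $X(1-X)=Y\ln(g/Y)$. The maximum
of the right-hand side over $Y$ is $g/e$.

If $g<e/4$, then $X$ never reaches $1/2$, and the flow ends at the localized fixed
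point $(0,0)$. If $g>e/4$, then $X$ passes $1/2$ and diverges at a finite scale. The
separatrix ends at $(1/2,1/4)$, where the linearized flow has eigenvalues
$\pm1/\sqrt2$. We therefore predict, as $W\to\infty$,
\begin{equation}\label{pred}
2\alpha_c-d\simeq\frac{2A_d}{\sqrt e\,W},\qquad
\xi\sim|g-g_c|^{-\nu},\qquad\nu\simeq\frac{\sqrt2}{2\alpha-d},
\end{equation}
where $\xi$ is the correlation length. On the localized side the Petermann factor
grows as $\xi^\delta\sim(g_c-g)^{-\sqrt2}$. The coefficient $2/\sqrt e\approx1.21$
lies within the proven range $[1/5,2]$. In $d=1$, Eq.~\eqref{pred} reads
$2\alpha_c-1\simeq0.88/W$. The transition points quoted in Refs.~\cite{DK,GKR} have
$W\le4$, where $\delta$ is not small, so they do not test this asymptotic law.

\textit{Conclusion}~--~We have proved that the PLRBM with random gain and loss has
both a localized and an extended phase within $d/2<\alpha<d$. At strong disorder the
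localized phase ends at a distance of order $1/W$ from $\alpha=d/2$. The transition
occurs while resonant pairs are still rare, and it is driven by the logarithmic
accumulation of small singular values.

Several questions remain open. Theorem~\ref{T2} does not cover small $W$ or the thin
strip $\delta<K/W^2$, where the hopping strongly deforms the spectrum. We have not
shown that the transition is unique between the two bounds in Eq.~\eqref{main}, nor
that the extended states are ergodic with Ginibre statistics. Finally, the constant
and the exponent in Eq.~\eqref{pred} are predictions that rest on assumptions (i)
and (ii).

\section*{Appendix A: Proof of Theorem~\ref{T1}}

\emph{Spatial decay.} Take $R=\infty$ in Lemma~\ref{L1}. A path of $k$ steps from $0$
to $r\ne0$ contains a step of length at least $|r|/k$. Hence
$q^{*k}(r)\le Ck^{1+\alpha s}\kappa^{k-1}|r|^{-\alpha s}$. Summing over $k$ gives
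\begin{equation}\label{phidecay}
\sup_z\E|\phi_x(y;z)|^s\le C\langle x-y\rangle^{-\alpha s}.
\end{equation}

\emph{Eigenvector correlator.} We use a complex version of rank-one spectral
averaging~\cite{SW}; see Ref.~\cite{Fyo} for related Kac--Rice formulas. Fix all
variables except $\ep_x$, and write $w_x=\ep_x-f(z)$. The function $f$ is rational,
nonconstant and independent of $\ep_x$. We have
\[
\frac1{\ep_x-f(z)}=\Gamma_{xx}=\frac{\det(H^{(x)}-z)}{\det(H-z)}
=\sum_n\frac{P_n(x,x)}{Z_n-z}.
\]
The eigenvalues with $P_n(x,x)\ne0$ are therefore the solutions of $f(Z)=\ep_x$, and
they are not eigenvalues of $H^{(x)}$. For them,
\[
P_n(x,x)=1/f'(Z_n),\qquad P_n(y,x)/P_n(x,x)=\phi_x(y;Z_n).
\]
The other eigenvalues do not contribute to Eq.~\eqref{corr}, because $s<2$. The
change of variables $\ep_x=f(Z)$ has Jacobian $|f'|^2$, and the density of $\ep_x$ is
at most $\rho$. Thus
\[
\E_{\ep_x}\sum_{Z_n\in\mathcal D}|P_n(x,x)|^2\,|\phi_x(y;Z_n)|^s
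\le\rho\int_{\mathcal D}|\phi_x(y;Z)|^s\,d^2Z .
\]
Averaging over the other variables and using Eq.~\eqref{phidecay} proves
Eq.~\eqref{corr}. Applied to $H^\dagger$, it gives the same bound with $P_n(x,y)$ in
place of $P_n(y,x)$.

\emph{Centers.} Let $p_n(x)=|P_n(x,x)|$, so that $\sum_xp_n(x)\ge\Tr P_n=1$. Define
\[
B_n=\sum_{x,y}\langle x-y\rangle^\beta\,p_n(x)^{2-s}
\big(|P_n(y,x)|^s+|P_n(x,y)|^s\big).
\]
Since $\beta<\alpha s-d$, Eq.~\eqref{corr} gives
$\E\sum_{Z_n\in\mathcal D}B_n\le C|\mathcal D|N$. Schur's inequality gives
$\E\sum_n|Z_n|^2\le\E\Tr H^\dagger H\le N(W^2+T)$. Take $\mathcal D$ to be a large
disk and apply Markov's inequality to both bounds. Then $B_n\le C_{\beta,\theta}$ for
all but a mean fraction $\theta$ of the indices $n$.

As $P_n$ has rank one, $|P_n(y,x)P_n(x,y)|=p_n(x)p_n(y)$. Apply the inequality of
arithmetic and geometric means twice, the second time after symmetrizing in $x,y$:
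\[
B_n\ge2\sum_{x,y}\langle x-y\rangle^\beta p_n(x)^{2-s/2}p_n(y)^{s/2}
\ge2\sum_{x,y}\langle x-y\rangle^\beta p_n(x)p_n(y).
\]
Let $\bar p\le p_n$ be the normalization of $p_n$ to a probability distribution. For
some $x$ we have $\sum_y\langle x-y\rangle^\beta\bar p(y)\le B_n/2$. At least half of
$\bar p$ then lies in a ball of radius $B_n^{1/\beta}$. Some site $x_n$ in this ball
has $p_n(x_n)\ge cB_n^{-d/\beta}$. Keeping only the terms with $x=x_n$ in $B_n$ gives
\[
\sum_y\langle y-x_n\rangle^\beta\,|\psi_n(y)/\psi_n(x_n)|^s\le CB_n^{1+2d/\beta}
\]
for both $\psi_n^r$ and $\psi_n^l$. This is Eq.~\eqref{center}. Because
$\|\cdot\|_2\le\|\cdot\|_s$, the weight of a normalized $\psi_n$ beyond distance $R$
from $x_n$ is at most $(C_{\beta,\theta}R^{-\beta})^{2/s}$. The model is therefore
localized.

\emph{Range of validity.} For fixed $\alpha$ and $s$ we have $\kappa\propto W^{-s}$,
which is below one at large $W$. Now put $\delta_1=(2+\theta)A_d/W$,
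$\alpha_1=(d+\delta_1)/2$ and $s=2-\delta_1/d$. For all $\alpha\ge\alpha_1$ we have
$\sigma_r\le3^{-1/2}|r|^{-\alpha_1}$. Also $\alpha_1s-d=(1+o(1))\delta_1/2$ and
$(\pi\rho)^{s/2}=(1+o(1))\pi\rho$. Using
$\sum_{r\ne0}|r|^{-d-\gamma}=\Omega_d/\gamma+O(1)$ as $\gamma\to0$, we find
\[
\kappa\le(1+o(1))\,\frac{2\pi\rho d}{\delta_1}\cdot\frac{2\Omega_d}{3\delta_1}
=\frac{4+o(1)}{(2+\theta)^2}<1 .\qquad\square
\]

\section*{Appendix B: Proofs of Lemmas~\ref{L2} and~\ref{L3}}

\emph{Proof of Lemma~\ref{L2}.} Apply Lemma~\ref{L1} with $R=R_0$ and
$s=2-3.2/(d\ln R_0)$. Since $\sigma_r^s\le3^{-s/2}|r|^{-d+1.6/\ln R_0}$,
\[
\sum_rq(r)\le(1+o(1))\,\frac{\pi\rho\,d\ln R_0}{1.6}\cdot
\frac{\Omega_d(e^{1.6}-1)\ln R_0}{3\times1.6}
=(1+o(1))\,\frac{e^{1.6}-1}{4}<0.99 .
\]
Thus $\E\|\phi_x\|_s^s\le100$. As $1\le s<2$, the event $\|\phi_x\|_2\le10^4$ has
probability at least $0.99$. It does not depend on $\ep_x$. On this event,
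\[
\Big|\sum_yj_{xy}\phi_x(y)\Big|\le10^4\Big(\sum_{0<|r|\le R_0}|r|^{-d}\Big)^{1/2}
\le C\sqrt W .
\]
For $z\in Q_{\theta/2}$ and large $W$, the variable $w_x$ therefore covers the unit
disk, with density $\rho$, as $\ep_x$ varies.

For a positive definite matrix $B$, the Cauchy--Schwarz inequality gives
$(B^{-1})_{xx}\ge|\phi(x)|^2/(\phi^\dagger B\phi)$. Take
$B=(H-z)^\dagger(H-z)+\omega^2$ for the truncated model, and $\phi=\phi_x$. Then
\[
m_0=\omega\,\E(B^{-1})_{xx}\ge\E\frac{\omega}{|w_x|^2+\omega^2\|\phi_x\|_2^2}
\ge0.99\,\rho\int_{|w|\le1}\frac{\omega\,d^2w}{|w|^2+10^8\omega^2}.
\]
Evaluating the integral proves the lemma. \hfill$\square$

\medskip
\emph{Concentration.} Order the sites, and group the independent variables as
$(\ep_x,\,j_{xy}:y>x)$. Resampling one group changes one row and one column of $H$.
It changes $G$ by a matrix of rank at most $4$ and norm at most $2/\omega$. For any
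fixed $B$ with $\|B\|\le1$, it thus changes $\Tr BG$ by at most $8/\omega$. The
Efron--Stein and McDiarmid inequalities~\cite{BLM} give
\begin{equation}\label{conc}
\mathrm{Var}\,\Tr BG\le CN\omega^{-2},\qquad
\mathbb P\big(|\Tr BG-\E\Tr BG|\ge Na\big)\le4e^{-cN\omega^2a^2}.
\end{equation}

\emph{Proof of Lemma~\ref{L3}.} The Schur complement at the site $x$ gives
\[
G_{xx}=\begin{pmatrix}-i\gamma_1&w\\w^*&-i\gamma_2\end{pmatrix}^{-1},
\]
where $\gamma_{1,2}>0$ and $w-\ep_x$ does not depend on $\ep_x$. The off-diagonal
entry has modulus $|w|/(|w|^2+\gamma_1\gamma_2)\le1/|w|$. Equation~\eqref{apriori}
with $s=1$ gives $|h|\le\sqrt\pi/W$.

Let $S_r=\sigma_r^2$ on the shell and $S_r=0$ elsewhere. Then
$\|S\|_2^2=\sum_rS_r^2\le CR^{-d}$. Let $\tau$ be the first Pauli matrix and $\tr$ the
$2\times2$ trace. The real and imaginary parts of $J'_{xy}$ are symmetric random
variables of variance $S_{x-y}/2$. They enter $G^{-1}$ in the directions
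\[
V_1=(e_xe_y^\dagger+e_ye_x^\dagger)\otimes\tau,\qquad
V_2=i(e_xe_y^\dagger-e_ye_x^\dagger)\otimes\tau .
\]
For a bounded symmetric variable $a$ and a smooth function $F$, Taylor's formula
gives
\[
\partial_u\E F(\sqrt u\,a)=\tfrac12\,\E a^2\;\E F''(\sqrt u\,a)
+O\big(\E a^4\,\sup|F^{(4)}|\big).
\]
For $F=\Tr G$ in the direction $V$, we have $F''=2\Tr G^2VGV$ and
$|F^{(4)}|\le C\omega^{-5}$. In the sum over $V_1$ and $V_2$ the off-diagonal blocks
cancel:
\[
V_1GV_1+V_2GV_2=2\,e_xe_x^\dagger\otimes\tau G_{yy}\tau
+2\,e_ye_y^\dagger\otimes\tau G_{xx}\tau .
\]
Summing over the bonds, at fixed $z$ and $\omega$, we obtain
\[
\partial_u\E\Tr G=\sum_{x,y}S_{x-y}\,\E\tr\big[(G^2)_{xx}\,\tau G_{yy}\tau\big]
+O(N\|S\|_2^2\,\omega^{-5}).
\]
The parameters enter $G^{-1}$ as $-M$ on every site, where
$M=\left(\begin{smallmatrix}i\omega&z\\z^*&i\omega\end{smallmatrix}\right)$.
Equation~\eqref{char} states that $dM/du=-t\,\tau\bar G\tau$. This adds
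$-t\sum_x\E\tr[(G^2)_{xx}\tau\bar G\tau]$ to the derivative. Since $\E\Tr G=2iNm$,
translation invariance gives
\begin{equation}\label{dm}
2i\frac{dm}{du}=\E\tr\big[(G^2)_{xx}\,\tau F_x\tau\big]+O(\|S\|_2^2\,\omega^{-5}),
\qquad F_x=\sum_yS_{x-y}(G_{yy}-\bar G).
\end{equation}

We bound the two factors separately. The Ward identity
$GG^\dagger=G^\dagger G=\Im G/\omega$ gives
$\|(G^2)_{xx}\|\le\tr(\Im G)_{xx}/\omega$. Also $\|(G^2)_{xx}\|\le\omega^{-2}$.
Multiplying these bounds yields $\E\|(G^2)_{xx}\|^2\le2m\,\omega^{-3}$.

For each entry $ab$ of $F_x$, Parseval's identity and Eq.~\eqref{conc} give
\[
\E|F_x^{ab}|^2=\frac1{N^2}\sum_p|\hat S(p)|^2\,
\mathrm{Var}\sum_ye^{ip\cdot y}G^{ab}_{yy}\le C\|S\|_2^2\,\omega^{-2}.
\]
Here $p$ runs over the dual torus, and $\sum_p|\hat S(p)|^2=N\|S\|_2^2$. The
Cauchy--Schwarz inequality in Eq.~\eqref{dm} now gives Eq.~\eqref{err}.
\hfill$\square$

\section*{Appendix C: Proof of Theorem~\ref{T2}}

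\emph{Number of eigenvalues in the bulk.} Let $\{v_n\}$ be an orthonormal basis in
which $H$ is triangular. Then $\Re Z_n=v_n^\dagger(\Re D+J)v_n$ and
$\Im Z_n=v_n^\dagger(\Im D)v_n$. The function
$\varphi(a)=\max\{|a|-(1-2\theta)W,0\}$ is convex and $1$-Lipschitz, so
\[
\varphi(\Re Z_n)\le v_n^\dagger\varphi(\Re D)v_n+\|Jv_n\| .
\]
Summing over $n$ and using $T\le\theta^4W^2$ gives
\[
\frac1N\,\E\sum_n\varphi(\Re Z_n)\le2\theta^2W+\sqrt T\le3\theta^2W .
\]
The mean fraction of eigenvalues with $|\Re Z_n|>(1-\theta)W$ is thus at most
$3\theta$. The same argument without $J$ gives $2\theta$ for the imaginary parts.

From now on, constants may depend on $W$ and $\delta$.

\emph{Many small singular values.} It suffices to prove Eq.~\eqref{deloc} for sets of
size $\ell\ge N^{5/6}$, since smaller sets can be enlarged. Put
\[
\eta=\frac{40\,\ell\,(\ln N)^2}{Nm_*}.
\]
If $\eta>1$, Eq.~\eqref{deloc} is trivial. Otherwise Proposition~\ref{P} applies.
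Choose an $N^{-1}$-net $\mathcal Z\subset Q_\theta$ with $O(N^2)$ points. By
Eq.~\eqref{conc} and a union bound, with probability tending to one,
\[
\sum_k\frac{\eta}{\lambda_k^2+\eta^2}\ge\frac{Nm_*}2
\]
for all $z\in\mathcal Z$ and all such $\ell$. Because $\sum_{k\le N}1/k\le2\ln N$,
some index $k$ satisfies $\lambda_k^2+\eta^2\le4k\eta\ln N/(Nm_*)$. For this index,
\begin{equation}\label{kk}
k\ge10\,\ell\ln N,\qquad\frac{\lambda_k^2}{k}\le\frac{160\,\ell\,(\ln N)^3}{(Nm_*)^2}.
\end{equation}

\emph{Leakage through the long bonds.} This step follows the net argument of Rudelson
and Vershynin~\cite{RV1} and uses the following result (Theorem~1.1 of
Ref.~\cite{RV2}). Suppose a random vector has independent real coordinates with
densities at most $\mu$. Then its orthogonal projection on any $n$-dimensional
subspace has density at most $(C\mu)^n$, with $C$ an absolute constant.

Fix $z\in\mathcal Z$, a set $U$ of size $\ell$, and an integer $k$ with
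$10\ell\ln N\le k\le N$. Put $k'=\lceil k/2\rceil$. Let $\Pi$ project on the left
singular vectors of $(H-z)_{U^cU^c}$ that belong to its $k'$ smallest singular
values. This projector is independent of the block $J_{U^cU}$.

For a unit vector $v\in\mathbb C^U$, the map $J_{U^cU}\mapsto\Pi J_{U^cU}v$ has the
isometric adjoint $y\mapsto yv^\dagger$. Up to an isometry, it is therefore an
orthogonal projection of real rank $2k'$. The real coordinates of $J_{U^cU}$ are
independent, with densities at most $CL^\alpha$. A ball of radius $r$ in
$\mathbb R^{2k'}$ has volume $(\pi r^2)^{k'}/k'!$. For a small enough constant $c$,
it follows that
\[
\mathbb P\big(\|\Pi J_{U^cU}v\|\le2cL^{-\alpha}\sqrt k\big)\le e^{-k}.
\]

Let $v$ run over an $N^{-3}$-net of the unit sphere of $\mathbb C^U$. The number of
pairs $(U,v)$ is at most $N^\ell(3N^3)^{2\ell}\le e^{8\ell\ln N}$. A union bound over
these pairs and over $z,k,\ell$ has total probability at most
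$CN^4\exp(-2N^{5/6}\ln N)$. Since $\|J\|\le N$, replacing a unit vector by a point of
the net costs at most $N^{-2}\ll L^{-\alpha}$. Thus, with probability tending to one,
\begin{equation}\label{leak}
\|\Pi J_{U^cU}v\|\ge cL^{-\alpha}\sqrt k\,\|v\|
\end{equation}
holds simultaneously for all these $z,U,k$ and all $v\in\mathbb C^U$.

\emph{Eigenvectors.} Let $H\psi=Z\psi$ with $\|\psi\|=1$ and $Z\in Q_\theta$, and let
$|U|=\ell$. Choose $z\in\mathcal Z$ with $|Z-z|\le1/N$, and choose $k$ as in
Eq.~\eqref{kk}. By the min--max principle, the $k'$-th smallest singular value of
$(H-z)_{U^cU^c}$ is at most $\lambda_{k'+\ell}\le\lambda_k$. The rows in $U^c$ of the
eigenvalue equation read
\[
J_{U^cU}\psi_U=-(H-Z)_{U^cU^c}\,\psi_{U^c}.
\]
Applying $\Pi$ and using Eq.~\eqref{leak} gives
$cL^{-\alpha}\sqrt k\,\|\psi_U\|\le\lambda_k+1/N$. By Eq.~\eqref{kk} and
$L^{2\alpha}=NL^\delta$,
\[
\|\psi_U\|^2\le C\,L^{2\alpha}\,\frac{\ell\,(\ln N)^3}{N^2}
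=C\,L^{\delta}(\ln N)^3\,\frac{\ell}{N}.
\]
This is Eq.~\eqref{deloc}. \hfill$\square$

\end{document}
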